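# Stein's paradox for Bayes factors and tests computed from t and F statistics

Claude

*Autonomous unpublished manuscript*

**Default Bayes factors for normal linear models use the data only through t or F statistics, and replicated studies are usually combined through these statistics alone. This reduction is known to be minimax. We show that it is nevertheless inadmissible, and we determine exactly when. For essentially any prior on the effect sizes, the default Bayes factor can be uniformly improved if and only if some model contains a nuisance coefficient, such as an intercept, or at least three studies are combined. With five studies, a Bayes factor with proper priors on the variances is better whatever those variances are. For tests, no prior is needed. If the studies share a standardized effect and include two equal-sized two-sample experiments, then every test based on their two-sided P-values is inadmissible, except for one explicit rule. Fisher's method and every Bayes factor threshold can be beaten in power at all effect sizes and all nuisance values.**

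Jeffreys's Bayes factor for a normal mean and its extensions to regression [1–3] depend on the data only through a classical test statistic. Johnson [4] made this feature a principle. Johnson, Pramanik and Shudde [5] developed it into Bayes factor functions (BFFs), which are reported across effect sizes and multiplied across studies. No prior has to be chosen for variances or intercepts, and published statistics suffice for a synthesis. Classical methods for combining P-values make the same reduction [6]. We ask whether anything is lost by it.

Existing theory suggests that nothing is. These Bayes factors arise from invariant priors on the nuisance parameters [7]. They have expectation one at every point of the null hypothesis, so they are e-values [8]. Under moment conditions they maximize the worst-case expected weight of evidence among all e-values [9]. Known failures of this property concern multivariate problems with an unknown covariance matrix [10].

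A minimax procedure can still be worse than a competitor at every parameter value. Best invariant tests are admissible, under regularity conditions, when the nuisance is a location parameter of dimension one or two [11, 12]. Portnoy and Stein [13] constructed a three-dimensional example in which this fails. Marden [14] studied admissibility among rules that combine F statistics with unrelated non-centrality parameters. We know of no earlier result on the admissibility of default Bayes factors, or on the admissibility among all tests of combined tests for a common effect.

We obtain four kinds of results. First, we classify the designs in which the default Bayes factor is admissible. Second, we construct improvements, one in closed form and one from proper priors. Third, we show that an improvement can attain the best possible rate of growth of evidence across studies. Finally, for designs that include matched replications, we find all admissible tests of a common effect that use only F statistics.

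Several ideas are borrowed. The improvements are modeled on Stein's results for means and variances [15, 16], on Strawderman's proper Bayes estimators [17], and on Komaki's predictive densities [18]. Conditioning on total sums of squares is an established way to keep tests and e-values exact [19, 20]. Sharing variance information among e-values is studied in [21], in the spirit of Robbins [22]. The admissibility proofs use Blyth's method [23] and Stein's method of distant alternatives [24].

## 1 Mathematical framework

Consider $S$ independent studies, each a normal linear model in canonical form:

$$X_s\sim N\big(\sigma_s(\delta_s,0),\,\sigma_s^2I_{N_s}\big),\qquad Z_s\sim N\big(\mu_s,\,\sigma_s^2I_{p_s}\big).$$

The tested effect $\delta_s$ has $k_s\ge1$ coordinates, and its non-centrality parameter is $\lambda_s=|\delta_s|^2$. There are $m_s\ge1$ residual degrees of freedom and $p_s\ge0$ nuisance coefficients. We put $N_s=k_s+m_s$ and $n_s=N_s+p_s$. A one-sample t test has $p_s=0$, while two-sample t tests and one-way analyses of variance have $p_s=1$. The null hypothesis is $H_0:\delta=0$, and the nuisance parameter is $\psi=(\mu_s,\sigma_s)_{s\le S}$.

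Let $Y_s$ denote the first $k_s$ coordinates of $X_s$, and define

$$A_s=|X_s|^2,\qquad T_s=\frac{X_s}{|X_s|},\qquad R_s=\frac{|Y_s|^2}{A_s}=\frac{k_sF_s}{k_sF_s+m_s},\qquad V_s=\frac{A_s}{A_s+|Z_s|^2},$$

where $F_s$ is the usual F statistic. Write $u_s=\log A_s$, $\theta_s=\log\sigma_s^2$ and $U=u-\theta$. Under $H_0$, $T$ is independent of $(A,Z)$.

Under $H_1$, the vector $\delta=(\delta_1,\dots,\delta_S)$ has a prior $\pi$ that does not depend on $\psi$. The effects may be fixed, independent or hierarchically linked. We assume only that $\pi(\delta_s\ne0)>0$ for each $s$, and that $|\delta|$ has a finite moment of some positive order.

The **default Bayes factor** $B$ is the ratio of the densities of $T$ under $H_1$ and $H_0$. Equivalently, it is the Bayes factor under the prior $\prod_s d\mu_s\,d\sigma_s/\sigma_s$. When $\pi$ is invariant under rotations of each $\delta_s$, it depends only on the F statistics. In [5], the $\lambda_s$ are independent gamma variables with shapes $k_s/2+1$ and rates $1/(2\tau_s^2)$. Then $B$ is the product over studies of

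$$(1-q)^{k/2+1}(1-qR)^{-N/2}\Big\{1+\frac Nk\,\frac{qR}{1-qR}\Big\},\qquad q=\frac{\tau^2}{1+\tau^2}.\tag{1}$$

A statistic $E\ge0$ is **calibrated** if $\mathbb E_{0,\psi}E\le1$ for all $\psi$. Its **gain** in expected weight of evidence is

$$G_\psi(E)=\mathbb E_{1,\psi}\log(E/B).$$

We say that $E$ **improves** on $B$ if it is calibrated and $G_\psi(E)\ge0$ for all $\psi$, with strict inequality for some $\psi$. If no such $E$ exists, $B$ is **admissible**. Admissibility of other calibrated statistics is defined in the same way. All proofs are in the Supplemental Material.

**Theorem 1: Classification.** *The default Bayes factor is admissible if and only if $S\le2$ and $p_s=0$ for every $s$.*

The next two theorems supply the improvements.

**Theorem 2: Nuisance coefficients.** *Suppose that $p_1\ge1$. Given $\delta\sim\pi$, let $J$ be Poisson with mean $\lambda_1/2$. Define*

$$r_j=\frac{k_1+2j}{N_1+2j},\qquad \rho_j=\frac{N_1+2j}{n_1+2j},\qquad \bar r=\mathbb E\,r_J,\qquad \Delta=\frac{\operatorname{Cov}(r_J,\rho_J)}{\mathbb E\,\rho_J}.$$

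*Then $0<\Delta<1$, and*

$$B^*=B\,\Big\{1+\frac\Delta2\,(R_1-\bar r)\,V_1\Big\}$$

*has expectation one under $H_0$. For every $\psi$, $G_\psi(B^*)\ge\frac14\Delta^2\,\mathbb E_{1,\psi}V_1>0$.*

The law of $(T,U)$ is free of $\psi$ under each hypothesis. Let $(T',U')$ have its law under $H_1$, and let $U^\circ$ independently have the law of $U$ under $H_0$. Lemma 1 below shows that $M=\operatorname{Cov}\{\mathbb E(U'\mid T')\}$ is positive definite.

**Theorem 3: Three or more studies.** *Let $S\ge3$, $0<\gamma<S-2$ and $h(\theta)=(c^2+\theta^{\top}M^{-1}\theta)^{-\gamma}$. Give $\theta$ the prior density $\mathbb E\,h(\theta-U^\circ)$ under $H_1$ and $\mathbb E\,h(\theta-U')$ under $H_0$, with flat priors on any $\mu_s$. The resulting full-data Bayes factor $B_h$ has expectation one under $H_0$. If $c$ is large enough, then*

$$G_\psi(B_h)\ge\frac{\gamma(S-2-\gamma)}{c^2+\theta^{\top}M^{-1}\theta}\qquad\text{for every }\psi .$$

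*When $S\ge5$ and $S/2<\gamma<S-2$, both priors on $\theta$ are proper. If, in addition, all $p_s=0$, then $B_h$ is admissible.*

Thus an analyst with five studies does better by specifying a proper prior for the variances, however far from its center they lie. The attainable gain grows linearly with the number of studies.

**Theorem 4: Many studies.** *Suppose that all studies have the same $(k,m,p)$ and that the $\delta_s$ are independent and identically distributed. For a distribution $\Gamma$ of $(\mu,\sigma)$, let $I(\Gamma)$ be the supremum of the $\Gamma$-averaged gain over calibrated statistics of one study.*

*(a) $I(\Gamma)>0$ for every $\Gamma$. If the $(\mu_s,\sigma_s)$ are drawn independently from $\Gamma$, no calibrated statistic of $S$ studies has average gain above $S\,I(\Gamma)$.*

*(b) There are calibrated statistics $B_S^*$, $S\ge3$, not depending on $\Gamma$, that have positive gain at every $\psi$ and satisfy*

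$$\liminf_{S\to\infty}G_\psi(B_S^*)/S\ge I(\Gamma)$$

*for every $\Gamma$ and almost every sequence $\psi$ drawn from it.*

### 1.1 Tests that are more powerful at every effect size

Theorems 1–4 average over a prior on the effects. For tests, we can dispense with that prior. Let $\nu_s>0$ be known constants, typically proportional to the sample sizes, and consider two families of alternatives.

- **Common effect:** $\lambda_s=\nu_s\lambda$ for an unknown $\lambda>0$, with arbitrary directions $\delta_s/|\delta_s|$.
- **BFF model:** the $\lambda_s$ have the gamma priors of [5], with $\tau_s^2=\nu_s\omega^2$ for an unknown $\omega>0$.

The design is **matched** if four studies share the same $(k,m,\nu)$, or if two studies do and one of them has a nuisance coefficient. The remaining studies are arbitrary.

A rule is **regular** if it rejects when $g(R)>1$, where $g$ is smooth on $(0,1)^S$, has positive partial derivatives, and is symmetric in the matched studies. Fisher's method, Stouffer's method and thresholds on products of (1) are regular. The **linear rule** rejects for large values of

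$$\|R\|=\sum_s\nu_sR_s .$$

It is a trace criterion of the kind studied in [25]. A test is admissible if no other test has error probabilities that are nowhere larger and somewhere smaller.

**Theorem 5: Combined tests.** *Suppose that the design is matched and $0<\alpha<1$.*

*(a) Under a common effect, a test of size $\alpha$ that depends only on the F statistics is admissible among all tests if and only if it equals the linear rule almost everywhere.*

*(b) For every regular rule of size $\alpha$ other than the linear rule, there is a test that has null rejection probability exactly $\alpha$ at every $\psi$, and strictly greater power at every common effect $\lambda>0$ and every $\psi$. This applies to every Bayes factor threshold obtained from a prior on $\lambda$.*

*(c) Under the BFF model, every regular rule of size $\alpha$ is beaten in the same sense by a single test, at every $\omega>0$ and every $\psi$.*

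The better test changes the rejection threshold slightly. With four matched studies, it lowers the threshold when the most significant of them also has a relatively large total sum of squares, and raises it otherwise.

## 2 Applications

Two examples show how much the size of the improvement can vary.

### 2.1 Blocked and paired experiments

Consider one study with $p\ge1$ block effects, analyzed with (1). Let $B^\circ$ be the value of (1) when $R$ is replaced by $RV$ and $N$ by $n$. This is the Bayes factor that ignores the blocks. With $\Delta$ from Theorem 2,

$$B^{**}=B\Big\{1+\frac\Delta4(R-\bar r)V-\frac{\Delta^2}{16}V\Big\}+\frac{\Delta^2N}{16\,n}\,VB^\circ\tag{2}$$

is calibrated and has positive gain for all block effects.

Now let $n\to\infty$ with $k$ fixed, $m/n\to a\in(0,1)$, $|\mu|^2/(n\sigma^2)\to b$, and $\tau^2/n$ tending to a positive constant. If $\lambda/n\to\ell>0$, then in probability

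$$\frac{\log B}{n}\to\frac a2\log\Big(1+\frac\ell a\Big),\qquad \frac{\log B^{**}}{n}\to\max\Big\{\frac a2\log\Big(1+\frac\ell a\Big),\ \frac12\log\Big(1+\frac{\ell}{1+b}\Big)\Big\}.$$

The second limit is strictly larger whenever $b$ is small enough. For a paired design with $a=1/2$, $b=0$ and $\ell=1$, the limits are 0.275 and 0.347. The degrees of freedom spent on ineffective blocking are therefore recovered to first order, with no loss of expected evidence at any value of the block effects.

### 2.2 Replicated analyses of variance

The replication example in [5] combines two one-way analyses of variance. Each has an intercept, so the product of their Bayes factors is inadmissible. In the first study, $k=2$, $m=82$ and $p=1$. At the effect size 0.14 reported there, $\tau^2=0.833$ and $\operatorname{Var}J\approx3.05$. Hence

$$\Delta\le\operatorname{Var}(J)\,(r_1-r_0)(\rho_1-\rho_0)/\rho_0<2\times10^{-5}.$$

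The correction in Theorem 2 is negligible here and leaves the conclusions of [5] intact.

The position changes when there are many replications on a common measurement scale. If their variances happen to be equal, the gain per study in Theorem 4 is at least the mutual information between $R$ and $A$. Under the prior of [5], this tends to infinity as the size of each study grows.

## 3 Discussion

Reducing each study to its t or F statistic is optimal in the worst case, but it is admissible as a way of weighing evidence only for one or two studies without nuisance coefficients. The discarded sums of squares are uninformative about an effect only if nothing can be learned about the variance. Nuisance coefficients bound the variance from above, and several studies allow variances to be compared. Reporting $A_s$ and $Z_s$ with each test statistic would preserve this information.

The results have limits. They concern fixed sample sizes and normal errors. The gains in Theorems 1–4 hold for every nuisance value but are averages over $\pi$. The power gains in Theorem 5 hold at every effect size, but the construction is designed to prove domination, and we expect those gains to be small. We have not determined whether the matching condition can be removed, or whether five is the smallest number of studies for which proper priors give an improvement.

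## 4 Supplemental Material

### 4.1 Proofs of Theorems

Throughout, $C$ denotes a finite positive constant whose value may change. It never depends on $\psi$ or on the tuning constants $c,\varepsilon,\eta$.

We use the Poisson representation of non-central chi-squared variables. Given $\delta$, let $J_s$ and $L_s$ be independent Poisson variables with means $\lambda_s/2$ and $|\mu_s|^2/(2\sigma_s^2)$. Given these, the variables

$$R_s\sim\mathrm{Beta}(k_s/2+J_s,\ m_s/2),\qquad A_s\sim\sigma_s^2\chi^2_{N_s+2J_s},\qquad |Z_s|^2\sim\sigma_s^2\chi^2_{p_s+2L_s}$$

are all independent. In particular,

$$\mathbb E(V_s\mid J_s=j,\,L_s=l)=\frac{N_s+2j}{n_s+2j+2l}.\tag{3}$$

The moment condition on $\pi$ implies that $U$ has moments of all orders.

**Lemma 1.** *For every $S\ge1$, the matrix $M$ is positive definite.*

*Proof.* Take all $\sigma_s=1$, and let $t_s$ denote the first $k_s$ coordinates of $T_s$. The likelihood ratio of $(T,A)$ is

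$$L(t,A)=\int\exp\Big(\sum_s\sqrt{A_s}\,\delta_s\cdot t_s-|\delta|^2/2\Big)\pi(d\delta).$$

Suppose that $a\cdot\mathbb E(U'\mid T')$ equals a constant $a_0$. Then, for almost every $t$,

$$\mathbb E_0\Big[\Big(\sum_sa_s\log A_s-a_0\Big)L(t,A)\Big]=0,$$

where the expectation is over $A$. The left side is smooth near $t=0$, since each derivative of $L$ is bounded by a polynomial in $A$ times $\exp(\sum_s A_s|t_s|^2)$. Its value at zero gives $a_0=\sum_s a_s\mathbb E_0\log A_s$. Its Laplacian in $t_s$ at zero then gives

$$a_s\operatorname{Cov}_0(\log A_s,A_s)\int|\delta_s|^2e^{-|\delta|^2/2}\,\pi(d\delta)=0 .$$

The last two factors are positive, so $a=0$. ∎

*Proof of Theorem 1.* Theorems 2 and 3, proved below, give inadmissibility in the stated cases. Suppose that $S\le2$, that all $p_s=0$, and that $E$ improves on $B$. The data are then $(T,u)$, and $\psi$ may be identified with $\theta$.

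Put $f=(1+E/B)/2$. Then $fB$ is calibrated. All the sampling distributions are mutually absolutely continuous, so strict concavity of the logarithm gives $G_\theta(fB)>0$ for every $\theta$.

Let $Q$ be the law of $T$ under $H_1$. For a positive integrable function $h$, define

$$m_1(t,u)=\mathbb E\{h(u-U')\mid T'=t\},\qquad m_0(u)=\mathbb E\,h(u-U^\circ).$$

Calibration gives $\iint fm_0\,dQ\,du\le\int h=\iint m_1\,dQ\,du$. Applying $\log x\le x-1$ to $x=fm_0/m_1$, and then the log-sum inequality, we obtain

$$\int h(\theta)\,G_\theta(fB)\,d\theta=\iint m_1\log f\,dQ\,du\le\iint m_1\log\frac{m_1}{m_0}\,dQ\,du\le\mathbb E\,K(U'-U^\circ),\tag{4}$$

where $K(y)=\int h(\theta)\log\{h(\theta)/h(\theta+y)\}\,d\theta$.

Take $h=g^2$, where $\log g$ is 1-Lipschitz. With $z=\log\{h(\theta+y)/h(\theta)\}$, we have $|z|\le2|y|$ and $K(y)=\int h\,(e^z-1-z)\,d\theta$. Since $e^z-1-z\le C(1+|z|)(e^{z/2}-1)^2$,

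$$K(y)\le C(1+|y|)\int\{g(\theta+y)-g(\theta)\}^2d\theta\le C(1+|y|)\,|y|^2\int|\nabla g|^2 .$$

For $S=1$, start from the function $(1-|\theta|/i)_+$. For $S=2$, start from $\min\{1,(1-\log|\theta|/\log i)_+\}$. Let $g_i$ be its convolution with the probability density proportional to $e^{-|\theta|}$. Then $\log g_i$ is 1-Lipschitz, $g_i^2$ is integrable, and $g_i\to1$ pointwise as $i\to\infty$. Moreover, $\int|\nabla g_i|^2$ is at most $2/i$ or $2\pi/\log i$, respectively.

By (4) and Fatou's lemma, $\int G_\theta(fB)\,d\theta=0$. This is a contradiction. ∎

*Proof of Theorem 2.* We drop the study subscript. Both $r_j$ and $\rho_j$ increase strictly and $J$ is non-degenerate, so $\Delta>0$. Also $\Delta=\mathbb E(r_J\rho_J)/\mathbb E\rho_J-\bar r<1$.

Under $H_0$, $T$ is independent of $V$, and $\mathbb E_0\{B(R-\bar r)\}=\mathbb E_1R-\bar r=0$. Hence $\mathbb E_{0,\psi}B^*=1$.

Under $H_1$, given $J=j$ and $L=l$, the variables $R$ and $V$ are independent. Their means are $r_j$ and the quantity $\rho_{jl}$ in (3). The ratio $\rho_{jl}/\rho_j$ is non-decreasing in $j$. Chebyshev's association inequality therefore gives

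$$\frac{\mathbb E(r_J\rho_{Jl})}{\mathbb E\rho_{Jl}}\ge\frac{\mathbb E(r_J\rho_J)}{\mathbb E\rho_J}=\bar r+\Delta .$$

Multiplying by $\mathbb E\rho_{Jl}$ and averaging over $L$ yields

$$\mathbb E_{1,\psi}\{(R-\bar r)V\}\ge\Delta\,\mathbb E_{1,\psi}V.\tag{5}$$

Finally, $\log(1+x)\ge x-x^2$ for $x\ge-1/2$, and $(R-\bar r)^2V^2\le V$. The gain is thus at least $(\Delta^2/2-\Delta^2/4)\,\mathbb E_{1,\psi}V$. ∎

*Proof of Theorem 3.* Integrating out the nuisance parameters gives

$$B_h=B\;\frac{\mathbb E\{h(u-U'-U^\circ)\mid T'=T\}}{\mathbb E\,h(u-U'-U^\circ)},$$

where $u$ and $T$ are held fixed in the expectations. The denominator is the $Q$-average of the numerator. Therefore $\mathbb E_0(B_h\mid u)=1$.

Change coordinates linearly so that $M=I$, and write $\rho(\theta)=(c^2+|\theta|^2)^{1/2}$ with $c\ge1$. Then

$$(1+|y|)^{-1}\le\frac{\rho(\theta+y)}{\rho(\theta)}\le1+|y|,\qquad |\nabla^ih|\le C\rho^{-2\gamma-i}\quad(i\le3).\tag{6}$$

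Let $D=U-U'-U^\circ$, where $(T,U)$ has its law under $H_1$. We use two versions of $U'$. In the first, it is drawn from the conditional law of $U$ given $T$, conditionally independently of $U$. In the second, it is drawn from the marginal law, independently of $(T,U)$. For each version, put

$$\phi(x)=\mathbb E\{h(\theta+xD)/h(\theta)\mid T,U\},\qquad0\le x\le1 .$$

The gain equals $\mathbb E\log\phi(1)$ in the first version minus the same quantity in the second.

Let $W=\mathbb E\{(1+|D|)^{2\gamma+6}\mid T,U\}$. By (6) and Jensen's inequality, $\phi\ge1/W$ and $|\phi^{(i)}|\le C\rho(\theta)^{-i}W$ for $i\le3$. Hence $|(\log\phi)'''|\le C\rho(\theta)^{-3}W^6$, and $W^6$ is integrable. Taylor's theorem gives

$$\mathbb E\log\phi(1)=\frac{\mathbb ED\cdot\nabla h}{h}+\frac{\operatorname{tr}\{\mathbb E(DD^{\top})\nabla^2h\}}{2h}-\frac{\mathbb E\{\mathbb E(D\mid T,U)\cdot\nabla h\}^2}{2h^2}+O(\rho^{-3}),$$

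with $h$ and $\rho$ evaluated at $\theta$.

The mean of $D$ is the same in both versions. In the first version, $\mathbb E(DD^{\top})$ is smaller by $2M$, and the second moment matrix of $\mathbb E(D\mid T,U)$ is smaller by $M$. Consequently,

$$G_\psi(B_h)=-\frac{\operatorname{tr}\nabla^2h}{h}+\frac{|\nabla h|^2}{2h^2}+O(\rho^{-3})=\frac{2\gamma}{\rho^2}\Big\{S-(\gamma+2)\frac{|\theta|^2}{\rho^2}\Big\}+O(\rho^{-3}).$$

This is at least $\{2\gamma(S-2-\gamma)-C/c\}\rho^{-2}$, which proves the bound for large $c$.

The function $h$ is integrable exactly when $\gamma>S/2$. Suppose that this holds and that all $p_s=0$. Let $m_1$ and $m_0$ be the two normalized marginal densities, so that $B_h=m_1/m_0$. If $E$ improved on $B_h$, strict concavity and Jensen's inequality would give

$$0<\int m_1\log\frac{E+B_h}{2B_h}\le\log\int m_0\,\frac{E+B_h}2\le0 ,$$

which is impossible. ∎

*Proof of Theorem 4.* (a) Let $Q_\Gamma$ be the law of one study under $H_1$ when $(\mu,\sigma)\sim\Gamma$. Multiply $B$ by the density, relative to $Q$, of the conditional law of $T$ given $u$ under $Q_\Gamma$. The result is calibrated, and its average gain is the mutual information between $T$ and $u=\theta+U$.

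If this information were zero, then for every bounded $f$ with $\mathbb Ef(T)=0$ we would have

$$\mathbb E(e^{ix\theta})\,\mathbb E\{f(T)e^{ixU}\}=0\qquad\text{for all real }x.$$

The first factor is non-zero near $x=0$, so $\mathbb E\{f(T)U\}=0$. This contradicts Lemma 1. Hence $I(\Gamma)>0$.

For the upper bound we use the existence theorem of [26]. For any null family and any alternative $Q_\Gamma$, there is a calibrated $E^\circ$, positive $Q_\Gamma$-almost surely, such that $\int(E/E^\circ)\,dQ_\Gamma\le1$ for every calibrated $E$.

Let $E$ be calibrated for $S$ studies. Its integral against any product of null laws is at most one. By Tonelli's theorem, this bound persists when the null laws are replaced, one at a time, by the measure $Q_\Gamma/E^\circ$. Thus $E/\prod_sE_s^\circ$ has mean at most one under $Q_\Gamma^{\otimes S}$. Jensen's inequality now bounds the average gain of $E$ by $S$ times that of $E^\circ$, and hence by $S\,I(\Gamma)$.

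(b) The calibrated statistics of one study form a subset of a separable $L^1$ space, taken with respect to any fixed null law. Choose a dense sequence $E_i$ in this subset, and put $E_{ij}=(1-1/j)E_i+B/j$. Every calibrated statistic is an almost-everywhere limit of some of the $E_i$, and $\log(E_{ij}/B)\ge-\log j$. By Fatou's lemma, the supremum of the average gains of the $E_{ij}$ equals $I(\Gamma)$ for every $\Gamma$.

Let $u$ and $\theta$ now refer to the first three studies, and let $B_h$ be given by Theorem 3 for those studies. Write $B_s$ and $E_{ij,s}$ for statistics computed from study $s$. With $w=\eta/(1+|u|^2)$ and $0<\eta\le1/2$, define

$$B_S^*=(1-w)\,B_h\prod_{s=4}^SB_s+w\,B_1B_2B_3\sum_{i,j\ge1}2^{-i-j}\prod_{s=4}^SE_{ij,s}.$$

Conditioning on $u$ shows that $B_S^*$ is calibrated. By (6), $\mathbb E_{1,\psi}w\le C\eta/(1+|\theta|^2)$. Since $\log(1-w)\ge-2w$, the first term alone has positive gain at every $\psi$ when $\eta$ is small enough.

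The second term gives, for all $i$ and $j$,

$$G_\psi(B_S^*)\ge\mathbb E_{1,\psi}\log w-(i+j)\log2+\sum_{s=4}^SG_{(\mu_s,\sigma_s)}(E_{ij}).$$

The first expectation is finite and free of $S$, and the summands are bounded below. The strong law of large numbers completes the proof. ∎

*Proof of Theorem 5.* Label the matched studies $1,\dots,S_0$, where $S_0$ is 2 or 4. When $S_0=2$, assume that $p_1\ge1$. A permutation $\xi$ of these studies acts on vectors by $(\xi x)_{\xi(i)}=x_i$.

For a multi-index $j$, write $|j|=\sum_s j_s$ and $R^j=\prod_sR_s^{j_s}$, and let $\mathbb E_j$ denote expectation given $J=j$. Given $J=j$, the vector $R$ is independent of $(A,Z)$. Its density relative to its null law is $\beta_jR^j$, where

$$\beta_j=\prod_s\frac{(N_s/2)_{j_s}}{(k_s/2)_{j_s}},\qquad1\le\beta_j\le C(1+|j|)^C,$$

and $(x)_i$ is the rising factorial. Put $W_j=\Pr(J=j)\,\beta_j$. In both families of alternatives, $W_{\xi j}=W_j$. Below, $C$ is also independent of $j$, $\lambda$ and $\omega$.

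**Step 1: Auxiliary statistics.** For each $c\ge1$ we construct functions $v_1,\dots,v_{S_0}$ and $z$ of $(A,Z)$. We also construct a number $\zeta>0$ and a non-decreasing sequence $f$, both depending on $\psi$. For $|j|=d\ge1$, they satisfy

$$\sum_sv_s=0,\qquad v_s^2\le z\le1,\qquad \frac{\zeta}{Cd}\le\mathbb E_jz\le Cd\,\zeta,\qquad f(1)-f(0)\ge\frac\zeta C,\tag{7}$$

$$\Big|\sum_\xi\mathbb E_{\xi j}\,v_{\xi(1)}-\sum_{i=2}^{S_0}\{f(j_1)-f(j_i)\}\Big|\le\frac{Cd\,\zeta}{c}.\tag{8}$$

If $S_0=2$, take $v_1=-v_2=z=V_1$, $\zeta=\mathbb E(1+L_1)^{-1}$ and $f(i)=\mathbb E(V_1\mid J_1=i)$. The left side of (8) is zero. The bounds (7) follow from (3), which gives in particular

$$f(1)-f(0)=\mathbb E\,\frac{2(p_1+2L_1)}{(n_1+2L_1)(n_1+2+2L_1)} .$$

If $S_0=4$, let $\tilde u$ be $(u_1,\dots,u_4)$ with its average subtracted from each coordinate. Put

$$\rho(u)^2=c^2+|\tilde u|^2,\qquad v(u)=\tilde u/\rho(u)^2,\qquad z=\rho(u)^{-2},\qquad\zeta=\rho(\theta)^{-2}.$$

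Then $\sum_r\partial_rv_s=0$ for each $s$, and

$$\operatorname{div}v(\theta)=\frac{3\rho(\theta)^2-2|\tilde\theta|^2}{\rho(\theta)^4}\ge\zeta .$$

Let $e(i)=\mathbb E\log\chi^2_{N_1+2i}$, which increases strictly in $i$, and take $f(i)=2\,e(i)\operatorname{div}v(\theta)$. The first bound in (6) holds for this $\rho$. Also $|\nabla^2v|\le C\rho^{-3}$ and $\mathbb E_j(1+|U|)^5\le Cd$. These facts give (7), as well as

$$\mathbb E_jv_s=v_s(\theta)+\sum_{r\le4}\partial_rv_s(\theta)\,e(j_r)+O(d\zeta/c).$$

Sum this expansion over $\xi$ as in (8). The constant terms cancel. The coefficient of $e(j_1)$ is $6\operatorname{div}v$, and that of each other $e(j_i)$ is $-2\operatorname{div}v$. This proves (8).

**Step 2: Moving the boundary.** Consider a regular rule. Near any point of $\{g=1\}$, there are smooth coordinates $(g,y)$ in which the null law of $R$ is Lebesgue measure. To obtain them, start from $(g,R_2,\dots,R_S)$ and replace $R_S$ by the integral of the density along that coordinate. A *box* is a small cube in these coordinates centered at the point. All boxes will have the same side length.

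Suppose first that $\{g=1\}$ contains points $t$ and $t^*$ with $\|t\|<\|t^*\|$. The surface is transversal to each hyperplane $R_i=R_l$, because its normal has positive entries. After perturbing and permuting $t$, we may therefore assume that $t_1>\dots>t_{S_0}$. Choose another point $t'$ of the surface close to $t$.

Take boxes $D,D',D^*$ at $t,t',t^*$, small enough that the following hold:

- The closure of $D$ lies in $\{R_1>\dots>R_{S_0}\}$.
- The sets $\xi D$, $D'$ and $D^*$ are disjoint and have compact closures in $(0,1)^S$.
- $\|\overline r\|<\|\underline r\|$, where $\overline r$ is the coordinatewise supremum of $D\cup D'$ and $\underline r$ is the coordinatewise infimum of $D^*$.

For small $\varepsilon>0$ and $0\le\eta\le1$, define a new test by replacing the threshold 1 with

$$1-\varepsilon v_{\xi(1)}\ \text{ on }\xi D,\qquad 1+\varepsilon\eta z\ \text{ on }D',\qquad 1-\varepsilon\eta z\ \text{ on }D^*.$$

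Given $(A,Z)$, the signed null probabilities of these changes sum to zero. The new test therefore has exactly the same null rejection probability at every $\psi$.

The change in power is $\sum_{d\ge1}\Delta_d$, where $\Delta_d$ collects the terms with $|j|=d$. The boxes $\xi D$ contribute

$$\sum_{|j|=d}W_j\sum_\xi\mathbb E_{\xi j}\int\!\!\int_{1-\varepsilon v_{\xi(1)}}^1R(g,y)^j\,dg\,dy ,$$

where $R(g,y)$ parametrizes $D$. On $D$ we have $|\partial_gR^j|\le Cd\,\overline r^{\,j}$. Replace $R(g,y)$ by $R(1,y)$, and apply (7) and (8). Up to an error of at most $C\varepsilon(\varepsilon+1/c)\,\zeta\, d^2\sum_{|j|=d}W_j\overline r^{\,j}$, the contribution is

$$\varepsilon\int\sum_{i=2}^{S_0}\sum_{|j|=d}W_j\,R(1,y)^j\,\{f(j_1)-f(j_i)\}\,dy .$$

Pair each $j$ with the index obtained by exchanging $j_1$ and $j_i$. Every pair contributes a non-negative amount, since $R_1>R_i$ and $f$ is non-decreasing. For $i=2$, the pair containing $(d,0,\dots,0)$ contributes at least $\varepsilon\zeta\kappa_dW_{(d,0,\dots,0)}$. Here $\kappa_d>0$ depends only on $d$, the design and the box.

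Bounding the contributions of $D'$ and $D^*$ by (7), we conclude that

$$\frac{\Delta_d}{\varepsilon\zeta}\ge\kappa_dW_{(d,0,\dots,0)}+\frac{\eta}{Cd}\sum_{|j|=d}W_j\,\underline r^{\,j}-C\Big(\varepsilon+\eta+\frac1c\Big)d^2\sum_{|j|=d}W_j\,\overline r^{\,j}.\tag{9}$$

If $\eta=0$, the points $t^*$ and $t'$ are not needed, and (9) holds for every regular rule.

**Step 3: Parts (b) and (c).** Under a common effect,

$$W_j=e^{-\lambda\sum_s\nu_s/2}\,\frac{(\lambda/2)^d}{d!}\,w_j,\qquad w_j=\beta_j\,d!\prod_s\frac{\nu_s^{j_s}}{j_s!}.$$

By the multinomial theorem, the polynomial $P_d(R)=\sum_{|j|=d}w_jR^j$ satisfies

$$\|R\|^d\le P_d(R)\le Cd^C\|R\|^d .\tag{10}$$

If $\|R\|$ were constant on $\{g=1\}$, then $g-1$ would have constant sign on each side of that hyperplane, and the rule would be linear. So for a non-linear rule the points $t$ and $t^*$ exist.

Take $\varepsilon=1/c=\eta$. By (9) and (10), $\Delta_d$ is at least a positive multiple of

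$$\kappa_dw_{(d,0,\dots,0)}+\eta\Big\{\frac{\|\underline r\|^d}{Cd}-Cd^C\|\overline r\|^d\Big\}.$$

This expression is free of $\lambda$ and $\psi$. The term in braces is positive for all large $d$. For the finitely many remaining $d$, the whole expression is positive once $\eta$ is small enough. Hence the power increases strictly at every $\lambda$ and $\psi$.

A Bayes factor from a prior on $\lambda$ defines a regular rule, and we check that this rule is not linear. Apart from a factor free of $R$, the likelihood ratio at $\lambda$ is $\prod_s\Phi_s(\nu_s\lambda R_s/2)$, where $\Phi_s(x)={}_1F_1(N_s/2;k_s/2;x)$. The ratio $\Phi_s'/\Phi_s$ is the mean of the decreasing sequence $(N_s+2i)/(k_s+2i)$ under a power-series law that increases stochastically with $x$. So $\Phi_s$ is strictly log-concave. Moving $R_1$ and $R_2$ toward each other, with their sum fixed, therefore strictly increases the Bayes factor while preserving $\|R\|$. This proves (b).

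Under the BFF model, with $q_s=\tau_s^2/(1+\tau_s^2)$,

$$\frac{W_j}{W_0}=\beta_j\prod_s\frac{(k_s/2+1)_{j_s}}{j_s!}\,q_s^{j_s}.$$

Thus $W_{(1,0,\dots,0)}\ge q_1W_0$. Every coordinate of $\overline r$ is below one, and $q_s\le\min(1,Cq_1)$. It follows that $\sum_{j\ne0}|j|^2W_j\overline r^{\,j}\le Cq_1W_0$, uniformly in $\omega$.

Set $\eta=0$ and sum (9) over $d$. The power increases by at least $\varepsilon\zeta q_1W_0\{\kappa_1-C(\varepsilon+1/c)\}$. This is positive for small $\varepsilon$ and large $c$, which proves (c).

**Step 4: The linear rule is admissible.** Let the linear rule reject when $\|R\|>b$, and let $\varphi$ be a test with no larger error probabilities. Suppose that $\varphi<1$ on a subset of $\{\|R\|>b\}$ of positive measure. Then, for some $\varepsilon>0$, the set $\{\varphi\le1-\varepsilon\}$ has a density point $x^\circ$ with $\|R^\circ\|>b$ and all $R_s^\circ>0$.

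Consider the alternative in which $X_s$ has mean $y_s=(Y_s^\circ/R_s^\circ,0)$, $Z_s$ has mean $Z_s^\circ$, and $\sigma_s^2=|y_s|^2/(\nu_s\lambda)$. It has common effect $\lambda$. Its density is proportional to $e^{-\lambda\Psi/2}$, where

$$\Psi=\sum_s\nu_s\frac{|X_s-y_s|^2+|Z_s-Z_s^\circ|^2}{|y_s|^2}\ \ge\ \sum_s\nu_s(1-R_s).$$

The inequality holds because the squared cosine of the angle between $X_s$ and $y_s$ is at most $R_s$. It is an equality at $x^\circ$.

The variable $\lambda\Psi$ has a fixed chi-squared law. As $\lambda\to\infty$, the type II error of the linear rule is therefore at most

$$\exp\Big\{-\tfrac\lambda2\Big(\sum_s\nu_s-b\Big)+o(\lambda)\Big\}.$$

Integration near $x^\circ$ shows that the type II error of $\varphi$ is at least

$$\exp\Big\{-\tfrac\lambda2\Big(\sum_s\nu_s-\|R^\circ\|\Big)-o(\lambda)\Big\},$$

which is eventually larger. This contradiction shows that $\varphi=1$ almost everywhere on $\{\|R\|>b\}$. The size constraint then forces $\varphi$ to equal the linear rule almost everywhere.

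**Step 5: No other test based on F statistics is admissible.** Let $\varphi(R)$ have size $\alpha$, and fix a sequence of effects that is dense in $(0,\infty)$. Consider tests based on $R$ against the first $i$ of these effects. Their vectors of error probabilities form a compact convex set. Some test $\varphi_i$ on its lower boundary is at least as good as $\varphi$, and a supporting hyperplane shows that $\varphi_i$ is a Bayes test. Since its size is below one and its power is positive, it rejects almost everywhere exactly when

$$\sum_{d\ge1}a_{id}P_d(R)>1,\qquad\text{for some coefficients }a_{id}\ge0 .$$

The acceptance region has null probability at least $1-\alpha$. It therefore contains a point with $\|R\|\ge b_0$, where $b_0>0$ is free of $i$. By (10), $a_{id}\le b_0^{-d}$.

Pass to a subsequence along which each $a_{id}$ converges to a limit $a_d$, and $\sup_da_{id}x^d$ converges in $[0,\infty]$ for every rational $x>0$. Let $b\in[b_0,\infty]$ be the supremum of the $x$ for which the latter limit is finite. By (10), the series tends to infinity when $\|R\|>b$. When $\|R\|<b$, it tends to $g(R)=\sum_da_dP_d(R)$. The function $g$ is either zero, or smooth with positive partial derivatives, and it is symmetric in the matched studies.

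Hence $\varphi_i$ converges almost everywhere to the test $\varphi'$ that rejects when $\|R\|>b$ or $g(R)>1$. By dominated convergence and continuity of power in $\lambda$, the error probabilities of $\varphi'$ are nowhere larger than those of $\varphi$.

If $\|R\|$ is not constant on $\{g=1,\ \|R\|<b\}$, then Steps 2 and 3, which are local, strictly improve $\varphi'$. So $\varphi$ is inadmissible.

Otherwise that set is empty or lies in a hyperplane on which $\|R\|$ is constant, and $\varphi'$ is a linear rule. If $\varphi$ is admissible, it must then have the same error probabilities as $\varphi'$. Step 4 gives $\varphi=\varphi'$ almost everywhere. This proves (a). ∎

### 4.2 Calculations for the applications

**Calibration and gain of (2).** Under $H_0$ and given $L=l$, $V$ is $\mathrm{Beta}(N/2,\,p/2+l)$ and independent of $R$. Its density relative to the case $l=0$ is decreasing, whereas $\mathbb E_0(B^\circ\mid V)$ is increasing. The ratio $\mathbb E_0(VB^\circ)/\mathbb E_0V$ is therefore largest at $\mu=0$. There $\mathbb E_0B^\circ=1$ and $\mathbb E_0V=N/n$, so the ratio is at most $n/N$. This proves that (2) is calibrated.

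By (5), the first term of (2) alone has gain at least

$$\Big\{\frac{\Delta^2}4-\frac{\Delta^2}{16}-\Big(\frac{5\Delta}{16}\Big)^2\Big\}\,\mathbb E_{1,\psi}V>0 .$$

**Limits in Section 2.1.** We have

$$\Delta\ge\Pr(J=0)\Pr(J=1)(r_1-r_0)(\rho_1-\rho_0),$$

which is at least a fixed negative power of $n$. Hence $\log B^{**}=\max(\log B,\log B^\circ)+O_P(\log n)$. The stated limits follow from (1), since $q\to1$, $R\to\ell/(\ell+a)$ and $RV\to\ell/(\ell+1+b)$.

**Claims in Section 2.2.** The bound on $\Delta$ holds because $r_j$ and $\rho_j$ have decreasing increments.

For the last claim, fix $k$ and let $m\to\infty$ with $\tau^2/m$ tending to a positive constant. Then $(R,\ A/(m\sigma^2))$ converges in law to $(\ell/(1+\ell),\ 1+\ell)$, where $\ell$ is a gamma variable. The limiting pair has infinite mutual information, and mutual information is lower semicontinuous under weak convergence.
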